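\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{que}{Question}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{{\rm i}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\M}{\widehat{M}}
\newcommand{\qk}{q_\kappa}
\newcommand{\pk}{p_\kappa}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}
\title{\bf The Exact Range of $\alpha$-Modulation Spaces for\\ Small Data Global Solutions of NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} Let $\kappa\in\mathbb N$, $d\kappa\ge2$, $0\le\alpha<1$ and $1\le p,q\le\infty$. We prove that all small data in $M^{s,\alpha}_{p,q}(\R^d)$ give global solutions of the focusing equation $\ii u_t+\Delta u+|u|^{2\kappa}u=0$ if and only if
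$$
p\le 2,\qquad s\ge \alpha\Big(\frac dp-\frac1\kappa\Big)+(1-\alpha)\max\Big(0,\frac d{q'}-\frac1\kappa\Big).
$$
Sufficiency holds for both signs of the nonlinearity. It follows from global well-posedness in a Fourier--Morrey space which is invariant under scaling and Galilean transformations. We also show that NLS is globally well-posed and scatters for small data in $M^{s,\alpha}_{2,1}$ at the endpoint $s=d\alpha/2-\alpha/\kappa$ left open by Han and Wang, and that norm inflation occurs below it. For energy-subcritical powers the displayed threshold is the exact one for well-posedness in every $M^{s,\alpha}_{2,q}$ with $1\le q<2$. For large $d$ and $\kappa$ this last statement is false.

\medskip
{\bf Key words.} NLS, $\alpha$-modulation space, Fourier--Morrey space, scattering, norm inflation.

\section{Introduction}

Consider the nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{NLS}
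\ii u_t+\Delta u+\lambda|u|^{2\kappa}u=0,\qquad u(0)=u_0,
\end{equation}
on $\R\times\R^d$. We always assume that $\kappa\in\mathbb N$, $d\kappa\ge2$ and $\lambda\in\R\setminus\{0\}$; the equation is focusing when $\lambda>0$. Smooth solutions conserve the $L^2$ norm and the energy
$$
E(u)=\|\nabla u\|_2^2-\frac{\lambda}{\kappa+1}\|u\|_{2\kappa+2}^{2\kappa+2}.
$$
The scalings and the Galilean transformations
\begin{equation}\label{sym}
u\mapsto L^{1/\kappa}u(L^2t,Lx),\qquad u\mapsto e^{\ii(x\cdot\xi-t|\xi|^2)}u(t,x-2t\xi)
\end{equation}
map solutions to solutions. Scaling singles out the Sobolev index $s(\kappa)=d/2-1/\kappa$. The small data theory in $H^{s(\kappa)}$ is due to Cazenave and Weissler \cite{CW90}; for the larger space $\dot B^{s(\kappa)}_{2,\infty}$ see Planchon \cite{Pl}.

One can reach data outside these spaces by using finer frequency decompositions. Let $0\le\alpha<1$ and $\xi_k=\langle k\rangle^{\alpha/(1-\alpha)}k$ for $k\in\mathbb Z^d$. Let $\Box^\alpha_k$ be the Fourier multipliers given by a smooth partition of unity adapted to the balls $B(\xi_k,C\langle\xi_k\rangle^\alpha)$. Gr\"obner's $\alpha$-modulation spaces \cite{Gro,HW14} are defined by
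$$
\|f\|_{M^{s,\alpha}_{p,q}}=\big\|\langle\xi_k\rangle^s\|\Box^\alpha_kf\|_p\big\|_{\ell^q(\mathbb Z^d)}.
$$
For $\alpha=0$, small data in $M^{0,0}_{2,1}$ were treated by Wang and Hudzik \cite{WH}, and scaling limits of this space by Sugimoto and Wang \cite{SW}. For general $\alpha$, put $s_\kappa=\alpha s(\kappa)$.

\begin{thm}[Han and Wang \cite{HW}]\label{HWthm}
If $s>s_\kappa$, then \eqref{NLS} is globally well-posed and scatters for small data in $M^{s,\alpha}_{2,1}$. If $s<s_\kappa$, the flow map on this space is not $C^{2\kappa+1}$, and it is discontinuous when $\alpha=0$.
\end{thm}

This leaves open the endpoint $s=s_\kappa$, and it suggests a wider problem.

\begin{que}
For which $p,q,s,\alpha$ do all small data in $M^{s,\alpha}_{p,q}$ give global solutions? Do these solutions remain bounded in the same space?
\end{que}

We use the integral equation
\begin{equation}\label{NLSi}
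u=S(t)u_0+\ii\lambda\A(|u|^{2\kappa}u),\qquad S(t)=e^{\ii t\Delta},\quad \A F(t)=\int_0^tS(t-t')F(t')\,dt',
\end{equation}
for $t\ge0$; negative times follow by conjugation. Put
$$
\qk=(d\kappa)'\in(1,2],\qquad s_{p,q}=\alpha\Big(\frac dp-\frac1\kappa\Big)+(1-\alpha)\max\Big(0,\frac d{q'}-\frac1\kappa\Big),
$$
so that $s_{2,q}=s_\kappa$ for $q\le\qk$ and $s_{2,2}=s(\kappa)$. For $1<r\le\qk$ we define the Fourier--Morrey space $\M_r$ by
$$
\|f\|_{\M_r}=\sup_Q|Q|^{1/\qk-1/r}\|\widehat f\|_{L^r(Q)},
$$
where $Q$ runs over the dyadic cubes. Using all cubes gives an equivalent norm, invariant under \eqref{sym}. We have $\M_{\qk}=\F L^{\qk}$. For $r<\qk$ the space $\M_r$ contains $\F L^{\qk,\infty}$ and $\dot B^{s(\kappa)}_{2,\infty}$.

Our first result answers the first half of the question.

\begin{thm}\label{range}
Let $0\le\alpha<1$, $1\le p,q\le\infty$ and $s\in\R$.
\begin{itemize}
\item[\rm(i)] If $p\le2$ and $s\ge s_{p,q}$, then $M^{s,\alpha}_{p,q}\subset\M_r$ for all $r<\qk$. Hence every small $u_0\in M^{s,\alpha}_{p,q}$ has a global solution, which scatters in the sense of Theorem \ref{morrey} below and is smooth if $u_0\in H^\infty$.
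\item[\rm(ii)] If $p>2$ or $s<s_{p,q}$, and $\lambda>0$, then there are Schwartz data of arbitrarily small $M^{s,\alpha}_{p,q}$ norm whose solutions blow up in finite time.
\end{itemize}
\end{thm}

For the second half we take $p=2$ and $q<2$. (If $q\ge2$ and $s\ge s_{2,q}$, the data lie in $B^{s(\kappa)}_{2,\infty}$ and are no longer supercritical.) We say that \emph{norm inflation} occurs if for every $\varepsilon>0$ there are an $H^\infty$ solution $u$ and a time $0<t<\varepsilon$ with $\|u(0)\|<\varepsilon$ and $\|u(t)\|>1/\varepsilon$. The spaces $Y^s_q$ and $X_r$ below are defined in Section \ref{spaces}.

\begin{thm}\label{wp}
Let $0\le\alpha<1$ and $1\le q<2$.
\begin{itemize}
\item[\rm(i)] Let $s\ge s_{2,q}$, and suppose that $q=1$ or $\kappa(d-2)<2$. For small $u_0\in M^{s,\alpha}_{2,q}$, equation \eqref{NLSi} has a unique solution $u\in C(\R_+,M^{s,\alpha}_{2,q})\cap Y^s_q$. The map $u_0\mapsto u$ is Lipschitz, and $S(-t)u(t)$ converges in $M^{s,\alpha}_{2,q}$ as $t\to\infty$.
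\item[\rm(ii)] If $s<s_{2,q}$, norm inflation occurs in $M^{s,\alpha}_{2,q}$.
\item[\rm(iii)] If $1/\kappa+4/d<\alpha(1-\alpha)/4$, norm inflation also occurs for $q=\qk$ and $s=s_{2,q}$.
\end{itemize}
\end{thm}

The case $q=1$ completes Theorem \ref{HWthm} for all $d,\kappa,\alpha$. Part (iii) shows that the two halves of the question have different answers in general, so some hypothesis is needed in (i). We do not determine the well-posedness threshold when $1<q<2$ and $\kappa(d-2)\ge2$.

Theorems \ref{range}(i) and \ref{wp}(iii) rest on the following result.

\begin{thm}\label{morrey}
There exist $r_0\in(1,\qk)$ and $\varepsilon,C>0$ such that, whenever $\|u_0\|_{\M_{r_0}}<\varepsilon$, equation \eqref{NLSi} has a unique solution with $\|u\|_{X_{r_0}}\le C\varepsilon$. This solution belongs to $L^{2\kappa+1}_{\rm loc}$, and $S(-t)u(t)$ is continuous on $[0,\infty]$ with values in $\mathscr S'$. Moreover, for such data and $r_0\le r\le\qk$:
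\begin{itemize}
\item[\rm(i)] The map $u_0\mapsto u$ is Lipschitz from bounded subsets of $\M_r$ to $L^\infty(\R_+,\M_r)$.
\item[\rm(ii)] If $u_0\in H^\infty$, then $u$ is continuous, bounded and scatters in every $H^k$.
\item[\rm(iii)] If $u_0$ is in the closure of $\mathscr S$ in $\M_r$, then $u\in C(\R_+,\M_r)$ and $S(-t)u(t)$ converges in $\M_r$.
\end{itemize}
\end{thm}

Fourier--Lebesgue data were studied in one dimension by Gr\"unrock \cite{Gru} and by Hyakuna and Tsutsumi \cite{HT}. The closest result to Theorem \ref{morrey} is Masaki's \cite{Ma}. He treats $\F L^{\qk}$, and Morrey-type spaces with a summability condition over the cubes, for real powers $\kappa$ in an interval around $2/d$. Such norms go back to \cite{Bo,MVV,BV}. Norm inflation for $\alpha=0$ and negative $s$ was studied by Bhimani and Carles \cite{BC}.

When $d\kappa$ is large, Strichartz estimates do not control the Duhamel term in $\F L^{\qk}$. We use instead an estimate for $2\kappa+2$ free waves, two of which are transversal (Proposition \ref{trans}). It combines Tao's bilinear restriction theorem \cite{Tao} with a Radon transform bound in the spirit of \cite{OS}. We decompose the Duhamel integral dyadically in $t-t'$, as in \cite{KT}. The transversal estimate bounds the pieces uniformly, while dispersion makes them decay in another norm. We therefore iterate in a geometric mean of norms. A Whitney decomposition, as in \cite{TVV}, reduces the nonlinearity to transversal interactions.

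We write
$$
m=2\kappa+1,\quad n=2\kappa+2,\quad p_0=2(d+2)/d,\quad \pk=\kappa(d+2),\quad \N(u_1,\dots,u_m)=u_1\bar u_2u_3\cdots\bar u_{m-1}u_m.
$$
Note that $p_0\le n\le\pk$. The spectrum of a function is the support of its spatial Fourier transform.

Section \ref{spaces} introduces the function spaces and Section \ref{bil} contains the estimates for free waves. Theorem \ref{morrey} is proved in Section \ref{multiX}, Theorem \ref{wp}(i) in Section \ref{multiY}, and Theorem \ref{range} in Section \ref{pfrange}. Section \ref{ill} deals with norm inflation.

\section{Function spaces}\label{spaces}

\subsection{Decompositions of the frequency space}

Let $\D$ be the family of half-open dyadic cubes, $\ell(Q)$ the side of $Q$, and $\D_j(Q)$ the set of dyadic subcubes of $Q$ of side $2^{-j}\ell(Q)$. The projections $P_Q=\F^{-1}\chi_Q\F$ to cubes are uniformly bounded on $L^p$ for $1<p<\infty$. We put $(g)_{Q,p}=(|Q|^{-1}\int_Q|g|^p)^{1/p}$.

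For $0\le\beta\le1$ let $\PP_\beta\subset\D$ be the following partition of $\R^d$. The cube $[-1,1)^d$ is cut into unit cubes, and $[-2^{j+1},2^{j+1})^d\setminus[-2^j,2^j)^d$ is cut into cubes of side $2^{\lfloor\beta j\rfloor}$, $j\ge0$. Write $\langle R\rangle=\langle\xi\rangle$, where $\xi$ is the center of $R$. Then
$$
\|f\|_{M^{s,\alpha}_{2,q}}\sim\big\|\langle R\rangle^s\|P_Rf\|_2\big\|_{\ell^q(\PP_\alpha)}.
$$

Two cubes are adjacent if their closures meet. A \emph{Whitney tuple} $(Q_1,\dots,Q_m)$ consists of dyadic cubes of the same side $\ell$ which are not mutually adjacent, but whose parents are. The products $Q_1\times\dots\times Q_m$ partition the complement of the diagonal in $(\R^d)^m$. In each tuple two cubes are at distance at least $\ell$. Up to a null set, $Q_1-Q_2+\dots+Q_m$ is a union of $m^d$ dyadic cubes of side $\ell$, which we call the \emph{output cubes}. All these cubes lie within $O(\ell)$ of each other.

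For $r\le\qk$ put $\gamma(r)=1-r/\qk$. For nonnegative sequences indexed by $\D$ define
$$
\|x\|_{(r)}=\sup_{Q_0\in\D}\Big(\sum_{Q\subset Q_0}\big(|Q|/|Q_0|\big)^{\gamma(r)}x_Q^3\Big)^{1/3}.
$$
This norm increases with $r$ and dominates $\sup_Qx_Q$. We shall use the dyadic Carleson embedding theorem: if $\mu_Q\ge0$ and $\sum_{Q\subset Q_0}\mu_Q\le A|Q_0|$ for all $Q_0$, then
\begin{equation}\label{carl}
\sum_Q\mu_Q\,(g)_{Q,\rho}^p\lesssim A\|g\|_p^p,\qquad 1\le\rho<p<\infty.
\end{equation}

\begin{lem}\label{seq}
Let $1\le\rho<r\le\qk$ and $y_Q=|Q|^{1/\qk}(\widehat f)_{Q,\rho}$. Then $\|y\|_{(r)}\lesssim\|f\|_{\M_r}$.
\end{lem}

\pf Let $\|f\|_{\M_r}=1$, so that $y_Q\le1$. By H\"older's inequality,
$\sum_{Q\in\D_j(Q_0)}|Q|y_Q\le2^{-jd/\qk}|Q_0|y_{Q_0}$. Thus \eqref{carl} applies to $\mu_Q=|Q|y_Q$. Since $r+1\le3$,
$$
\sum_{Q\subset Q_0}|Q|^{\gamma(r)}y_Q^3\le\sum_{Q\subset Q_0}\mu_Q(\widehat f)_{Q,\rho}^r\lesssim\int_{Q_0}|\widehat f|^r\le|Q_0|^{\gamma(r)}.\eqno\Box
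$$

\subsection{$U^p$, $V^p$ and the spaces $Y^s_q$}

Functions on $\R_+$ are extended by zero. Let $U^p_\Delta$ be the atomic space with atoms $\sum_k\chi_{[t_k,t_{k+1})}S(t)f_k$, where $\sum\|f_k\|_2^p=1$. Let $V^2_\Delta$ be the space of right continuous $v$ for which $S(-t)v(t)$ has finite $2$-variation in $L^2$. We use the following facts from \cite[Section 2]{HHK}; the last one is immediate from the definitions.

\begin{prop}\label{UV}
\begin{itemize}
\item[\rm(i)] $U^2_\Delta\subset V^2_\Delta\subset U^p_\Delta$ for $p>2$. Every $v\in V^2_\Delta$ is a sum $\sum_{k\ge0}v^k$ with $\|v^k\|_{U^p_\Delta}\lesssim2^{k(2/p-1)}\|v\|_{V^2_\Delta}$ for all $1\le p<\infty$.
\item[\rm(ii)] An $L^p_tL^\rho_x$ estimate for free waves extends to $U^p_\Delta$. A bilinear $L^p_{t,x}$ estimate, $p\ge1$, extends to $U^p_\Delta\times U^p_\Delta$, hence to $U^1_\Delta\times U^1_\Delta$.
\item[\rm(iii)] $\|\A F\|_{U^2_\Delta}\lesssim\sup\{|\iint F\bar v|:\|v\|_{V^2_\Delta}\le1\}$ for $F\in L^1_tL^2_x$, and so by density for $F\in L^{p_0'}_{t,x}$.
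\item[\rm(iv)] $\|u\|^2_{V^2_\Delta}\le\sum_{R\in\PP_\alpha}\|P_Ru\|^2_{V^2_\Delta}$ and $\sum_{R\in\PP_\alpha}\|P_Ru\|^2_{U^2_\Delta}\le\|u\|^2_{U^2_\Delta}$.
\end{itemize}
\end{prop}

We put $\|u\|_{Y^s_q}=\big\|\langle R\rangle^s\|P_Ru\|_{U^2_\Delta}\big\|_{\ell^q(\PP_\alpha)}$. For $q=1$ this is the solution space of \cite{HW}.

\subsection{The spaces $Z$ and $X_r$}

Let $W^p$ consist of the functions
$$
u=\sum_k\chi_{I_k}(t)\,\widehat{\mu_k}(t)\,S(t)f_k,\qquad \sum_k\|\mu_k\|\,\|\widehat{f_k}\|_p<\infty,
$$
where the $I_k\subset\R_+$ are intervals and the $\mu_k$ are finite complex measures on $\R$. The norm is the infimum of the last sum. Interpolating the Strichartz estimate $\|S(t)f\|_{L^{p_0}_{t,x}}\lesssim\|f\|_2$ with $\|S(t)f\|_\infty\lesssim\|\widehat f\|_1$, we get
\begin{equation}\label{WL}
\|u\|_{L^{(d+2)p'/d}_{t,x}}\lesssim\|u\|_{W^p},\qquad1\le p\le2.
\end{equation}

We choose first a small $\eta>0$ and then a much smaller $\vartheta>0$, both depending only on $d,\kappa$. Put
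$$
\frac1a=\frac1\qk+\eta,\qquad\frac1{a_0}=\frac1\qk+\frac\eta2,\qquad\frac1{\tilde a}=\frac1\qk-\eta,\qquad\frac1{a_1}=\frac{1-2\vartheta}{\tilde a}+\vartheta .
$$
Then $1<a<a_0<\qk<a_1$ and $\tilde a\le3(1-2\vartheta)$. A \emph{block} is a function $u\in W^a\cap W^2\cap L^n_{t,x}$, and its size is
$$
[u]=\|u\|_{W^a}^{1-2\vartheta}\|u\|_{W^2}^\vartheta\|u\|_{L^n_{t,x}}^\vartheta .
$$
The scaling in \eqref{sym} multiplies $[u]$ by $L^\nu$, where
$$
\nu=(1-2\vartheta)d\eta-\vartheta s(\kappa)-\vartheta\Big(\frac{d+2}n-\frac1\kappa\Big),\qquad0<\nu\le(1-2\vartheta)d\eta .
$$
By \eqref{WL} and H\"older's inequality, $\|u\|_{L^b_{t,x}}\lesssim[u]$, where $(d+2)/b=1/\kappa-\nu$. In particular $\pk<b<\infty$. Hence
$$
\|u\|_Z=\inf\Big\{\sum_k[u^k]:\ u=\sum_ku^k\text{ in }L^b_{t,x},\ u^k\text{ blocks}\Big\}
$$
defines a Banach space $Z\subset L^b_{t,x}$, on which the $P_Q$ are uniformly bounded. The scale invariant size of $u$ on $Q$ is
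$$
x_Q(u)=\ell(Q)^{-\nu}\|P_Qu\|_Z .
$$

Fix $r_0\in(a_0,\qk)$ so close to $\qk$ that $\gamma_0:=\gamma(r_0)<\nu/d$. For $r_0\le r\le\qk$ let $X_r$ be the Banach space of formal sums $u=\sum_{Q\in\PP_1}u_Q$, with $u_Q=P_Qu_Q\in Z$, such that
$$
\|u\|_{X_r}=\|x(u)\|_{(r)}<\infty .
$$
Here $P_Qu$ is defined for each $Q\in\D$, because $Q$ meets finitely many members of $\PP_1$. Part (ii) of the next lemma identifies these sums with functions.

\begin{lem}\label{lin}
{\rm(i)} $\|S(t)f\|_{X_r}\lesssim\|f\|_{\M_r}$.

{\rm(ii)} $\sum_{Q\in\PP_1}\sup_K\|P_Qu\|_{L^m(K)}\lesssim\|u\|_{X_{r_0}}$, where $K$ runs over the unit cubes of $\R_+\times\R^d$.
\end{lem}

\pf (i) By Lemma \ref{seq} it suffices to show that $x_Q(S(t)f)\lesssim|Q|^{1/\qk}(\widehat f)_{Q,a_0}$. By scaling we may assume that $\ell(Q)=1$, $f=P_Qf$ and $\|\widehat f\|_{a_0}=1$. Write $f=\sum_{k\ge0}f_k$, where $|\widehat{f_0}|\le1$ and $|\widehat{f_k}|\sim2^k$ on its support for $k\ge1$. Then $\|\widehat{f_k}\|_a\lesssim2^{k(1-a_0/a)}$ and $\|S(t)f_k\|_{L^n}\lesssim\|f_k\|_2\lesssim2^k$. Since $a_0>a$ and $\vartheta$ is small, $\sum_k[S(t)f_k]\lesssim1$.

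(ii) Let $Q\in\PP_1$ have side $N\ge2$. One coordinate of $\xi\in Q$ has modulus at least $N$, so Kato's smoothing estimate gives $\|S(t)P_Qf\|_{L^2(K)}\lesssim N^{-1/2}\|f\|_2$. Interpolation with the $L^\infty$ bound gives $\|P_Qu\|_{L^{a'}(K)}\lesssim N^{-1/a'}\|u\|_{W^a}$. The other two norms in $[u]$ dominate the $L^2(K)$ norm, and therefore
$$
\|P_Qu\|_{L^2(K)}\lesssim N^{-1/(2a')}\|P_Qu\|_Z,\qquad\|P_Qu\|_{L^{\pk}(K)}\lesssim\|P_Qu\|_Z .
$$
As $2<m<\pk$ and $a'\le2d\kappa$, we obtain $\|P_Qu\|_{L^m(K)}\lesssim N^{\nu-c}x_Q(u)$ with $c>0$ independent of $\eta$. For small $\eta$ we have $\nu<c$, and we can sum over $N$. \epf

In particular, if $u_1,\dots,u_m\in X_{r_0}$, then $\N(u_1,\dots,u_m)$ is uniformly locally integrable. So its Duhamel integral is a tempered distribution for each $t$.

\section{Bilinear and Transversal Estimates}\label{bil}

We recall the known estimates. The Strichartz estimates are
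\begin{equation}\label{str}
\|S(t)f\|_{L^p_tL^\rho_x}\lesssim\|f\|_2\quad\Big(\frac2p+\frac d\rho=\frac d2,\ p>2\Big),\qquad\|S(t)f\|_{L^{\pk}_{t,x}}\lesssim\|f\|_{\dot H^{s(\kappa)}}.
\end{equation}
If the spectrum of $f$ lies in a cube of side $\ell$, Galilean invariance allows us to replace the last norm by $\ell^{s(\kappa)}\|f\|_2$. If the spectra of $f,g$ lie in cubes at distance $D$, one of which has side $\ell$, then (see \cite{Bo} and \cite[Lemma 3.1]{HW})
\begin{equation}\label{bil2}
\|S(t)f\,S(t)g\|_{L^2_{t,x}}\lesssim\ell^{(d-1)/2}D^{-1/2}\|f\|_2\|g\|_2 .
\end{equation}
If they lie in unit cubes at distance $\sim1$, then by Tao's theorem \cite{Tao}
\begin{equation}\label{tao}
\|S(t)f\,S(t)g\|_{L^{p_1}_{t,x}}\lesssim\|f\|_2\|g\|_2
\end{equation}
for every $p_1>(d+3)/(d+1)$. We fix such an exponent with $p_1<p_0/2$.

Put $\theta=1/(d\kappa)\le1/2$. For $1\ge e_1\ge\dots\ge e_n>0$ we write $\Pi=e_1^\theta(e_2\cdots e_n)^{1-\theta}$.

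\begin{lem}\label{star}
Let $0<p<2\theta$. If $\|\Phi\|_{L^\infty(\R)}\lesssim e_2\cdots e_n$ and $\|\Phi\|_{L^p(\R)}\lesssim(e_1\cdots e_n)^{1/2}$, then $\|\Phi\|_1\lesssim e_n^{\theta-p/2}\Pi$.
\end{lem}

\pf We have $\|\Phi\|_1\le\|\Phi\|_p^p\|\Phi\|_\infty^{1-p}\lesssim\Pi\,(e_2\cdots e_n/e_1)^{\theta-p/2}$. \epf

\begin{prop}[Transversal estimate]\label{trans}
Let $(Q_1,\dots,Q_m)$ be a Whitney tuple of side $1$, $Q$ an output cube, and $f_j=P_{Q_j}f_j$. If $\eta$ is small enough, then, uniformly in $\sigma\in\R$ and in bounded intervals $I$,
$$
\Big\|\F P_Q\int_Ie^{\ii t\sigma}S(-t)\N(S(t)f_1,\dots,S(t)f_m)\,dt\Big\|_{\tilde a}\lesssim\prod_{j=1}^m\|\widehat{f_j}\|_a .
$$
\end{prop}

\pf {\bf Step 1.} (Reduction to sets.) We test against $f_n$ with spectrum in $Q_n=Q$. We then have to bound
$$
\Lambda=\int_Ie^{\ii t\sigma}\Phi(t)\,dt,\qquad\Phi(t)=\int_{\R^d}v_1\cdots v_n\,dx,
$$
where $v_j$ is $S(t)f_j$ or its conjugate. Suppose first that $|\widehat{f_j}|\le\chi_{E_j}$ with $E_j\subset Q_j$, and put $e_j=|E_j|$. The argument will not depend on which factors are conjugated, so we relabel them to have $e_1\ge\dots\ge e_n$. We claim that for some $c=c(d,\kappa)>0$,
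\begin{equation}\label{restr}
|\Lambda|\lesssim e_n^c\,\Pi .
\end{equation}

Assume \eqref{restr}. Since $\theta\le1-\theta$, the product $\Pi$ does not decrease if the exponent $\theta$ is moved to another index. So in the original labeling, for $2\eta\le c/n$,
$$
|\Lambda|\lesssim|E_n|^{1/\tilde a'+\eta}\prod_{j\le m}|E_j|^{1/a+\eta}.
$$
A function of norm one in $L^\rho$ of a unit cube is a sum $\sum_{k\ge0}2^kg_k$, where $|g_k|\le1$ and $g_k$ vanishes outside a set of measure $O(2^{-k\rho})$. We apply this with $\rho=a$ and $\rho=\tilde a'$. The extra powers $\eta$ make the series converge, which proves the proposition. It remains to prove \eqref{restr}.

{\bf Step 2.} ($d=1$.) Young's inequality gives $\|\Phi\|_\infty\lesssim e_2\cdots e_n$. Apply \eqref{bil2} to a separated pair, and \eqref{str} with $\rho=4\kappa$ to the other $2\kappa$ factors. This gives $\|\Phi\|_p\lesssim(e_1\cdots e_n)^{1/2}$ with $1/p=\kappa/2+1/4$. Lemma \ref{star} yields \eqref{restr}.

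{\bf Step 3.} ($d\ge2$, sets of similar size.) We have $\|v_j\|_\infty\lesssim e_1$ and $\|v_j\|_{L^{p_0}}\lesssim e_1^{1/2}$, so $\|v_j\|_{L^n}\lesssim e_1^{1-p_0/(2n)}$. In the same way \eqref{tao} gives $\|v_iv_k\|_{L^{n/2}}\lesssim e_1^{2-2p_1/n}$ for a separated pair. Put $c_1=(p_0-2p_1)/n>0$. Since $\Pi$ is homogeneous of degree $m-2/d$, H\"older's inequality gives
\begin{equation}\label{first}
|\Lambda|\lesssim e_1^{m-2/d+c_1}\le e_n^{c_1}(e_1/e_n)^{m+c_1}\Pi .
\end{equation}

{\bf Step 4.} ($d\ge2$, sets of different sizes.) Let $A(\tau,\zeta)$ and $B(\tau,\zeta)$ be the space-time Fourier transforms of $e^{\ii t\sigma}v_3\cdots v_n$ and $v_1v_2$. Both are $O(1)$ in $L^2$, because $p_0\le4$. Let $1<p<2$. Multiplication by $\chi_I(t)$ acts boundedly on $L^p_\tau$ by M.~Riesz's theorem. Hence Plancherel's identity gives
\begin{equation}\label{AB}
|\Lambda|\lesssim\int H_p(\zeta)\,\|B(\cdot,\zeta)\|_{L^{p'}_\tau}\,d\zeta,\qquad H_p(\zeta)=\|A(\cdot,-\zeta)\|_{L^p_\tau}.
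\end{equation}

The function $H_1$ is dominated by a convolution of the functions $\chi_{\pm E_j}$, $j\ge3$. With $P=e_3\cdots e_n$ this gives $\|H_1\|_1\lesssim P$ and $\|H_1\|_2\lesssim e_3^{-1/2}P$. The function $H_2$ is supported in a set of measure $O(1)$, so $\|H_2\|_1+\|H_2\|_2\lesssim1$. Since $H_p\le H_1^{1-2/p'}H_2^{2/p'}$,
\begin{equation}\label{Hp}
\|H_p\|_1\lesssim P^{1-2/p'},\qquad\|H_p\|_2\lesssim e_3^{-1/2}P^{1-2/p'}.
\end{equation}

Let $\epsilon_j=-1$ if $v_j$ is conjugated and $\epsilon_j=1$ otherwise. Using only $|\widehat{f_1}|\le1$, we see that $|B(\tau,\zeta)|\,d\tau$ is dominated by the image of $\chi_{\epsilon_2E_2}(\xi)\,d\xi$ under the map $\xi\mapsto-\epsilon_1|\zeta-\xi|^2-\epsilon_2|\xi|^2$. The Fourier transform of this positive measure has modulus
$$
G(t,\zeta)=\Big|\int_{\epsilon_2E_2}e^{-2\ii\epsilon_1t\zeta\cdot\xi}e^{\ii(\epsilon_1+\epsilon_2)t|\xi|^2}d\xi\Big| .
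$$
By the Hausdorff--Young inequality, $\|B(\cdot,\zeta)\|_{L^{p'}_\tau}\lesssim\|G(\cdot,\zeta)\|_{L^p_t}$. Clearly $G\le e_2$, and Plancherel's identity gives $\|G(t,\cdot)\|_2\lesssim|t|^{-d/2}e_2^{1/2}$.

Split $G$ at $|t|=T=(e_2e_3)^{-1/d}\ge1$, and use Minkowski's inequality for $|t|>T$. As $pd/2>1$, \eqref{AB} and \eqref{Hp} give
$$
|\Lambda|\lesssim\|H_p\|_1e_2T^{1/p}+\|H_p\|_2e_2^{1/2}T^{1/p-d/2}\lesssim P^{-2/p'}(e_2e_3)^{-1/d}\,e_2\cdots e_n .
$$
Now $e_2\cdots e_{n-1}\le(e_2e_3)^\kappa$ and $1/d=\kappa\theta$. Taking $p$ close to $1$, we obtain for every $\delta>0$
\begin{equation}\label{second}
|\Lambda|\lesssim_\delta e_n^{-\delta}(e_n/e_1)^\theta\,\Pi .
\end{equation}

Finally, let $c_2=c_1/(2m+2c_1)$. If $e_n/e_1\ge e_n^{c_2}$, then \eqref{first} implies \eqref{restr}. Otherwise we use \eqref{second} with $\delta=c_2\theta/2$. \epf

\section{Multi-linear Estimates in $X_r$}\label{multiX}

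\subsection{One Whitney tuple}

\begin{lem}\label{one}
Let $(Q_1,\dots,Q_m)$ be a Whitney tuple, $Q$ an output cube, and $u_i=P_{Q_i}u_i\in Z$. Put $w=\A P_Q\N(u_1,\dots,u_m)$ and $c=\prod_ix_{Q_i}(u_i)$. Then
\begin{gather}
\|x(w)\|_{\ell^3(\D_j(Q))}\lesssim2^{-j\nu}c,\qquad j\ge0,\label{one1}\\
\sup_t|Q|^{1/\qk}(\widehat{w(t)})_{Q,a_1}+\|w\|_{L^{\pk}_{t,x}}\lesssim c,\label{one2}
\end{gather}
and $S(-t)w(t)$ is continuous on $[0,\infty]$ with values in $\mathscr S'$.
\end{lem}

\pf By scaling we may assume that $\ell(Q)=1$. Expansions of the $u_i$ into blocks give an expansion of $\N$ that converges in $L^{b/m}$. So we may assume that each $u_i$ is a block with spectrum in $Q_i$, and replace $c$ by $\prod[u_i]$. Note that $\|u\|_{L^n}\lesssim\|u\|_{W^2}$ when the spectrum of $u$ lies in a unit cube.

Put $F=P_Q\N(u_1,\dots,u_m)\in L^{n'}_{t,x}$ and $G_I(\sigma)=\int_Ie^{-\ii t\sigma}S(-t)F\,dt$. For every interval $I\subset\R_+$,
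\begin{equation}\label{G}
\|G_I(\sigma)\|_2\lesssim\prod\|u_i\|_{L^n},\qquad\|\widehat{G_I(\sigma)}\|_{\tilde a}\lesssim\prod\|u_i\|_{W^a}.
\end{equation}
The first bound is the dual Strichartz estimate. It also shows that $G_I(\sigma)$ is continuous in $L^2$ with respect to $\sigma$ and to the endpoints of $I$ in $[0,\infty]$. For the second bound, observe that a product of functions $\chi_I\widehat\mu$ and their conjugates is again of this form. So for bounded $I$ it follows from Proposition \ref{trans}, and for unbounded $I$ from Fatou's lemma. Taking $I=[0,t]$ and $\sigma=0$, we get the continuity statement and, by H\"older's inequality, the first part of \eqref{one2}.

Choose $\psi\in C_c^\infty((1/2,2))$ with $\sum_{T\in2^{\mathbb Z}}\psi(t/T)=1$ for $t>0$. Then $w=\sum_Tw_T$, where
$$
w_T(t)=\int_0^\infty\psi\Big(\frac{t-t'}T\Big)S(t-t')F(t')\,dt'=C\int_\R e^{\ii t\sigma}\,T\widehat\psi(T\sigma)\,S(t)G_{\R_+}(\sigma)\,d\sigma .
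$$
An integrable function of $\sigma$ with values in a Banach space is an absolutely convergent sum of scalar functions times fixed vectors. Therefore \eqref{G} gives, uniformly in $T$,
\begin{equation}\label{wT1}
\|w_T\|_{W^{\tilde a}}\lesssim\prod\|u_i\|_{W^a},\qquad\|w_T\|_{W^2}\lesssim\prod\|u_i\|_{L^n}.
\end{equation}

Next we prove decay in $T$. By \eqref{tao}, the product of a separated pair lies in $L^\rho_{t,x}$ for some $\rho$ slightly less than $n/2$. Putting the other factors in $L^n$, we get $\|F\|_{L^h_{t,x}}\lesssim\prod\|u_i\|_{W^2}$ for some $1<h<n'$. Bernstein's inequality and the dispersive estimate give
$$
\|S(t)P_Q\|_{L^h\to L^n}\lesssim\langle t\rangle^{-d\kappa/n}\le\langle t\rangle^{-2/n}.
$$
Let $\delta=1+1/n-1/h\in(0,2/n)$. By Young's inequality in time,
\begin{equation}\label{wT2}
\|w_T\|_{L^n}\lesssim T^\delta\langle T\rangle^{-2/n}\prod\|u_i\|_{W^2}.
\end{equation}
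The norms $W^2$ and $L^n$ change places in \eqref{wT1} and \eqref{wT2}, but they have the same weight in $[\,\cdot\,]$. Hence
\begin{equation}\label{sumT}
\sum_Tc_T\lesssim c,\qquad\text{where}\quad c_T=\|w_T\|_{W^{\tilde a}}^{1-2\vartheta}\|w_T\|_{W^2}^\vartheta\|w_T\|_{L^n}^\vartheta .
\end{equation}

By H\"older's and Minkowski's inequalities,
$$
\Big(\sum_{Q'\in\D_j(Q)}\|P_{Q'}w_T\|_{W^a}^{\tilde a}\Big)^{1/\tilde a}\le2^{-2jd\eta}\|w_T\|_{W^{\tilde a}} .
$$
Since $\tilde a\le3(1-2\vartheta)$ and $\nu\le(1-2\vartheta)d\eta$, it follows that
$$
\|x(w_T)\|_{\ell^3(\D_j(Q))}\lesssim2^{j\nu-2j(1-2\vartheta)d\eta}c_T\le2^{-j\nu}c_T .
$$
Summing over $T$ proves \eqref{one1}. Finally, \eqref{WL} gives $\|w_T\|_{L^\rho}\lesssim\|w_T\|_{W^{\tilde a}}$ for all $\rho\ge\pk$. Choose $\rho$ with $1/\pk=(1-2\vartheta)/\rho+2\vartheta/n$. Then $\|w_T\|_{L^{\pk}}\lesssim c_T$, and \eqref{sumT} completes the proof. \epf

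\subsection{Summation over the cubes}

\begin{prop}\label{main}
Let $r_0\le r\le\qk$, $1\le k\le m$, $u_i\in X_{r_0}$ and $w=\A\N(u_1,\dots,u_m)$. Then
\begin{gather}
\|w\|_{X_r}\lesssim\|u_k\|_{X_r}\prod_{i\ne k}\|u_i\|_{X_{r_0}},\label{m1}\\
\sup_t\|w(t)\|_{\M_r}\lesssim\prod_i\|u_i\|_{X_r},\qquad\|w\|_{L^{\pk}_{t,x}}\lesssim\prod_i\|u_i\|_{X_{\qk}},\label{m2}
\end{gather}
uniformly in $r$. Moreover, $S(-t)w(t)$ is continuous on $[0,\infty]$ with values in $\mathscr S'$.
\end{prop}

\pf Let $w_Q$ be the sum of $\A P_Q\N(P_{Q_1}u_1,\dots,P_{Q_m}u_m)$ over the $O(1)$ Whitney tuples that have $Q$ as an output cube. Let $\tilde x_Q(u)$ be the maximum of $x_{Q'}(u)$ over the cubes $Q'$ of side $\ell(Q)$ within distance $C\ell(Q)$ of $Q$. Then $\|\tilde x(u)\|_{(r)}\lesssim\|u\|_{X_r}$, and $w_Q$ satisfies the conclusions of Lemma \ref{one} with $c_Q=\prod_i\tilde x_Q(u_i)$. We first prove the assertions for $\tilde w=\sum_Qw_Q$, and then show that $\tilde w=w$. Write $\gamma=\gamma(r)$.

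{\bf Step 1.} Let $B$ be the right side of \eqref{m1}, so that $\|c\|_{(r)}\lesssim B$. If $Q^{(j)}$ denotes the $j$-th ancestor of $Q$, then \eqref{one1} gives
\begin{equation}\label{split}
x_Q(\tilde w)\lesssim\sum_{j\ge0}x_Q(w_{Q^{(j)}})+\sum_{j\ge1}2^{-j\nu}\sum_{Q'\in\D_j(Q)}c_{Q'}.
\end{equation}
Fix $j$ and $Q_0$, and group the cubes $Q\subset Q_0$ according to $Q^{(j)}$. At most $j$ of these ancestors are not contained in $Q_0$. So \eqref{one1} gives
$$
\sum_{Q\subset Q_0}(|Q|/|Q_0|)^\gamma x_Q(w_{Q^{(j)}})^3\lesssim(1+j)2^{-3j\nu}B^3 .
$$
For the second sum in \eqref{split}, H\"older's inequality with three factors in $\ell^3$ gives
$$
\sum_{Q'\in\D_j(Q)}c_{Q'}\lesssim2^{2jd\gamma_0/3}\|\tilde x(u_k)\|_{\ell^3(\D_j(Q))}\prod_{i\ne k}\|u_i\|_{X_{r_0}}.
$$
As a sequence in $Q$, the right side has norm $\|\cdot\|_{(r)}\lesssim2^{jd\gamma_0}B$. Since $d\gamma_0<\nu$, we can sum over $j$ and obtain \eqref{m1}.

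{\bf Step 2.} Let $B'=\prod_i\|u_i\|_{X_r}$. By H\"older's inequality,
\begin{equation}\label{cQ}
\sum_{Q\subset Q_0}|Q|^\gamma c_Q\lesssim B'|Q_0|^\gamma\qquad\text{for all }Q_0\in\D .
\end{equation}
For $r=\qk$ this says that $\sum_Qc_Q\lesssim B'$, so the $L^{\pk}$ bound follows from \eqref{one2}. In general, \eqref{cQ} shows that \eqref{carl} applies to $\mu_Q=|Q|c_Q$. Let $g$ be supported in $Q_0$ with $\|g\|_{r'}=1$. Since $a_1'<r'$,
\begin{align*}
\sum_{Q\subset Q_0}\sup_t\int|\widehat{w_Q(t)}g|&\lesssim\sum_{Q\subset Q_0}c_Q|Q|^{1-1/\qk}(g)_{Q,a_1'}\\
&\le\Big(\sum_{Q\subset Q_0}|Q|^\gamma c_Q\Big)^{1/r}\Big(\sum_Q\mu_Q(g)^{r'}_{Q,a_1'}\Big)^{1/r'}\lesssim B'|Q_0|^{1/r-1/\qk}.
\end{align*}
For $Q\supset Q_0$ we have $\|\widehat{w_Q(t)}\|_{L^r(Q_0)}\lesssim B'|Q_0|^{1/r-1/a_1}|Q|^{1/a_1-1/\qk}$. The sum over these $Q$ obeys the same bound. This proves \eqref{m2}. The series converge uniformly in $t$, which gives the continuity in $\mathscr S'$.

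{\bf Step 3.} Suppose first that the $u_i$ have spectra in $K_J=[-2^J,2^J)^d$. Subtract from $\N(u_1,\dots,u_m)$ the contributions of the Whitney tuples of side at least $\ell$. What remains is the sum over the mutually adjacent tuples of side $\ell$. Its $L^{b/m}$ norm is at most
$$
C\ell^{m\nu}\sum_{Q\subset K_J,\ \ell(Q)=\ell}c_Q\lesssim_J\ell^{m\nu-d\gamma_0}\prod_i\|u_i\|_{X_{r_0}},
$$
which tends to zero with $\ell$. Thus $w=\tilde w$. In general we apply this to $P_{K_J}u_i$, test against a Schwartz function with compact spectrum, and let $J\to\infty$. The left side converges by Lemma \ref{lin}(ii). On the right side each $w_Q$ is eventually independent of $J$, and it obeys \eqref{one2} uniformly in $J$. So Step 2 gives dominated convergence. \epf

\subsection{Proof of Theorem \ref{morrey}}

Put $u^{(0)}=0$ and $u^{(j+1)}=S(t)u_0+\ii\lambda\A(|u^{(j)}|^{2\kappa}u^{(j)})$. By Lemma \ref{lin} and \eqref{m1}, the iteration is a contraction on the ball of radius $C\varepsilon$ in $X_{r_0}$. Only one factor in \eqref{m1} carries the $X_r$ norm. Hence the iterates also converge in $X_r$ if $u_0\in\M_r$, and two solutions satisfy $\|u-v\|_{X_r}\lesssim\|u_0-v_0\|_{\M_r}$. Proposition \ref{main} now gives the continuity in $\mathscr S'$ and (i).

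Let $u_0\in H^\infty\subset\M_{\qk}$ and $k\in\mathbb N$. By \eqref{WL} and \eqref{m2}, the iterates converge in $L^{\pk}_{t,x}$. So $\R_+$ splits into finitely many intervals $I$ on which all the iterates are as small as we wish in $L^{\pk}$. Put $\mathcal S(I)=L^\infty(I,H^k)\cap L^{p_0}(I,W^{k,p_0})$. The Strichartz estimates and the Leibniz rule give
$$
\|u^{(j+1)}\|_{\mathcal S(I)}\le C\|u^{(j+1)}(\inf I)\|_{H^k}+\tfrac12\|u^{(j)}\|_{\mathcal S(I)} .
$$
By induction over the intervals, the iterates are bounded in $\mathcal S(\R_+)$. Hence $u\in\mathcal S(\R_+)$ and $|u|^{2\kappa}u\in L^{p_0'}(\R_+,W^{k,p_0'})$, which implies (ii). Finally, (iii) follows from (i) and (ii) by approximation. \epf

\section{Multi-linear Estimates in $Y^s_q$}\label{multiY}

\begin{prop}\label{Y}
Let $1\le q\le2$ and $s\ge s_{2,q}$. If $q\in\{1,2\}$ or $\kappa(d-2)<2$, then
\begin{equation}\label{Yest}
\|\A\N(u_1,\dots,u_m)\|_{Y^s_q}\lesssim\prod_j\|u_j\|_{Y^s_q}.
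\end{equation}
\end{prop}

In the $(1/q,s)$ plane, the region $\{1\le q\le2,\ s\ge s_{2,q}\}$ is the convex hull of the two rays on which $q=1$ or $q=2$ and the point $(1/\qk,s_\kappa)$. The $Y^s_q$ are weighted $\ell^q$ sums of fixed Banach spaces. By complex interpolation it is therefore enough to treat these three cases.

In the whole region we have $Y^s_q\subset L^{\pk}_{t,x}$. On the rays this follows from \eqref{str}. At the point it follows by interpolating $Y^{d\alpha/2}_1\subset L^\infty$ with $Y^0_2\subset L^{p_0}$. So by density we may assume that the $u_j$ have bounded spectra. We write $F=\N(u_1,\dots,u_m)$.

The case $q=2$ is the classical one. By Proposition \ref{UV}, the fractional Leibniz rule and \eqref{str},
$$
\|\A F\|_{Y^s_2}\lesssim\|\langle\nabla\rangle^sF\|_{L^{p_0'}}\lesssim\sum_k\|\langle\nabla\rangle^su_k\|_{L^{p_0}}\prod_{j\ne k}\|u_j\|_{L^{\pk}}\lesssim\prod_j\|u_j\|_{Y^s_2}.
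$$

\subsection{The case $q=1$}

The tools here are those of \cite{HW}. To reach the endpoint we avoid bilinear estimates when the output frequency is high, and we do not decompose the test function when it is low.

We may assume that $u_j$ has spectrum in one cube $R_j\in\PP_\alpha$ of side $\ell_j$, with $\|u_j\|_{U^2_\Delta}=1$. We shall only estimate absolute values, so we relabel the factors to have $N=\langle R_1\rangle\ge\langle R_2\rangle\ge\cdots$. Put $\ell=N^\alpha$ and $\Gamma=\prod_{j\ge2}\ell_j^{s(\kappa)}$. The spectrum of $F$ lies in a cube $K$ of side $\sim\ell$ on which $|\xi|\lesssim N$. So it suffices to take $s=s_\kappa$ and to prove
\begin{equation}\label{goal}
\sum_{R\cap K\ne\emptyset}\ell(R)^{s(\kappa)}\|P_R\A F\|_{U^2_\Delta}\lesssim\ell^{s(\kappa)}\Gamma .
\end{equation}

Let $v$ have spectrum in $K$ and $\|v\|_{V^2_\Delta}\le1$. Putting $u_1,v$ in $L^{p_0}$ and the other factors in $L^{\pk}$, we get
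\begin{equation}\label{basic}
\iint|Fv|\lesssim\Gamma\,\|v\|_{U^{p_0}_\Delta}\prod_j\|u_j\|_{U^{p_0}_\Delta}.
\end{equation}

{\it Case 1.} $N\lesssim1$ or ${\rm dist}(0,K)\ge N/(100m)$. Then $K$ meets $O(1)$ cubes $R$. So \eqref{goal} follows from \eqref{basic} and Proposition \ref{UV}(iii).

{\it Case 2.} $N\gg1$ and ${\rm dist}(0,K)<N/(100m)$. Then $\langle R_2\rangle\ge N/(2m)$. Hence $\ell_2\sim\ell$, and both $R_1$ and $R_2$ are at distance $\gtrsim N$ from $K$. We claim that
\begin{equation}\label{gain}
\iint|Fv|\lesssim(\ell/N)^{1/\kappa}\,\Gamma\,\|v\|_{U^2_\Delta}\prod_j\|u_j\|_{U^2_\Delta}.
\end{equation}

If $\kappa\ge2$, apply \eqref{bil2} to $u_1v$. Put $u_2$ in $L^{p_0}$, $\kappa$ further factors in $L^{\pk}$, and the last $\kappa-1$ factors in $L^\infty$. Each of the last ones costs $\ell_j^{d/2}\lesssim\ell_j^{s(\kappa)}\ell^{1/\kappa}$. The resulting constant is $(\ell/N)^{1/2}\Gamma$, which suffices.

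If $\kappa=1$, then $R_3$ is at distance $\gtrsim N$ from $R_1$ or from $R_2$. Otherwise the three cubes would be close to each other, and $K$ would be close to $R_1$. Pair $u_3$ with the distant one of $u_1,u_2$, pair $v$ with the other, and use \eqref{bil2} twice. The constant is $(\ell\ell_3)^{(d-1)/2}/N\lesssim(\ell/N)\Gamma$. This proves \eqref{gain}.

Now write $v=\sum v^k$ as in Proposition \ref{UV}(i), with $v^k=P_Kv^k$. By \eqref{basic} and \eqref{gain}, and since $\alpha<1$,
$$
\|\A F\|_{U^2_\Delta}\lesssim\Gamma\sum_{k\ge0}\min\big(2^{-ck},(\ell/N)^{1/\kappa}\big)\lesssim(\ell/N)^{\alpha/\kappa}\Gamma .
$$
On the other hand, since $2\alpha/\kappa<d$,
$$
\sum_{R\cap K\ne\emptyset}\ell(R)^{2s(\kappa)}\lesssim\int_{|\xi|\lesssim\ell}\langle\xi\rangle^{-2\alpha/\kappa}d\xi\lesssim\ell^{d-2\alpha/\kappa}=\ell^{2s(\kappa)}(N/\ell)^{2\alpha/\kappa}.
$$
The Cauchy--Schwarz inequality and Proposition \ref{UV}(iv) give \eqref{goal}.

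\subsection{The case $q=\qk$, $s=s_\kappa$, $\kappa(d-2)<2$}

Let $u_n$ be a test function with bounded spectrum, and put
$$
h_j=\sum_{R\in\PP_\alpha}|R|^{-1/2}\|P_Ru_j\|_{V^2_\Delta}\,\chi_R,\qquad1\le j\le n.
$$
Since $\langle R\rangle^{s_\kappa}\sim|R|^{1/q-1/2}$, Proposition \ref{UV}(iii) reduces \eqref{Yest} to
\begin{equation}\label{hgoal}
\Big|\iint F\bar u_n\Big|\lesssim\|h_n\|_{q'}\prod_{j\le m}\|h_j\|_q .
\end{equation}

Call a Whitney tuple \emph{large} if its cubes and its output cubes are unions of members of $\PP_\alpha$. The complement of the large tuples in $(\R^d)^m$ is a union of products $R_1\times\dots\times R_m$ with $R_j\in\PP_\alpha$. For each such product, all the $R_j$ lie within $O(\ell(R))$ of a single $R\in\PP_\alpha$. As $\alpha<1$, their sides are comparable, and $R_1$ determines the other $R_j$ and the relevant cubes of $u_n$ up to $O(1)$ choices. So these products are handled by \eqref{basic} and H\"older's inequality.

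For a large tuple with output cube $Q_n$, we shall find $\rho<q$ such that
\begin{equation}\label{hloc}
\Big|\iint\N(P_{Q_1}u_1,\dots,P_{Q_m}u_m)\overline{P_{Q_n}u_n}\Big|\lesssim\|h_n\|_{q'}\prod_{j\le m}|Q_j|^{1/q}(h_j)_{Q_j,\rho}.
\end{equation}
By Lemma \ref{seq} with $r=\qk$, each factor in the product belongs to $\ell^3(\D)$ with norm $\lesssim\|h_j\|_q$. Since $m\ge3$, \eqref{hloc} implies \eqref{hgoal}.

Rescale the functions and the partition so that the $Q_j$ are unit cubes. Decompose the $h_j$ into level sets, as in Step 1 of the proof of Proposition \ref{trans}. We may then assume that $h_j\le\chi_{E_j}$, where $E_j\subset Q_j$ is a union of cubes of the partition. In particular $\|u_j\|_{V^2_\Delta}\le|E_j|^{1/2}$. It suffices to verify the two hypotheses of Lemma \ref{star} for $\Phi(t)=\int F\bar u_n\,dx$.

If cubes $R_1,\dots,R_n$ interact, the two largest have comparable sides, because before rescaling the two largest $\langle R_j\rangle$ are comparable. Put these two factors in $L^2_x$ and the others in $L^\infty_x$. Their contribution to $\Phi(t)$ is then $\lesssim\prod|R_j|/\max|R_j|$. Fix $k$ and the cubes $R_j$, $j\ne k$. The cubes $R_k$ that interact with them have total volume $\lesssim\max_{j\ne k}|R_j|$. Hence $\|\Phi\|_\infty\lesssim\prod_{j\ne k}|E_j|$ for every $k$. This is the first hypothesis.

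Define $\pi(\varrho)$ by $2/\pi(\varrho)+d/\varrho=d/2$. The assumption $\kappa(d-2)<2$ means that $\pi(n)>2$. Let $u_i,u_j$ be a separated pair, normalized in $V^2_\Delta$, and decompose them by Proposition \ref{UV}(i). By \eqref{tao} and \eqref{str},
$$
\|u_i^ku_j^l\|_{L^{p_1}_{t,x}}\lesssim2^{k+l},\qquad\|u_i^ku_j^l\|_{L^{\pi(\varrho)/2}_tL^{\varrho/2}_x}\lesssim2^{-c(k+l)}
$$
for $\varrho$ near $n$, with $c>0$ fixed. Interpolate with a small weight on the first bound, and choose $\varrho$ so that the resulting space exponent is $n/2$. The sum over $k,l$ converges, so $\|u_iu_j\|_{L^\sigma_tL^{n/2}_x}\lesssim1$. Here $\sigma<\pi(n)/2$, because $p_1<p_0/2$. Putting the other factors in $L^{\pi(n)}_tL^n_x$, we get $\|\Phi\|_p\lesssim\prod|E_j|^{1/2}$ with
$$
1/p>n/\pi(n)=d\kappa/2 .
$$
This is the second hypothesis. Proposition \ref{Y} is proved. \epf

\subsection{Proof of Theorem \ref{wp}(i)}

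We have $\|S(t)u_0\|_{Y^s_q}\lesssim\|u_0\|_{M^{s,\alpha}_{2,q}}$. By \eqref{Yest}, the right side of \eqref{NLSi} is a contraction on a small ball of the closed subspace $Y^s_q\cap C(\R_+,M^{s,\alpha}_{2,q})$. This gives existence and Lipschitz dependence. Each $S(-t)P_Ru(t)$ has a limit at infinity and $q<\infty$, so $u$ scatters.

For any $v\in Y^s_q$ and $t_0\ge0$, the atomic decomposition and dominated convergence give
$$
\limsup_{\delta\to0}\|\chi_{[t_0,t_0+\delta)}v\|_{Y^s_q}\lesssim\|v(t_0)\|_{M^{s,\alpha}_{2,q}} .
$$
So if a solution $v$ agrees with $u$ at $t_0$, both are small on some interval $[t_0,t_0+\delta)$, and \eqref{Yest} shows that they agree there. Uniqueness follows by continuity. \epf

\section{Proof of Theorem \ref{range}}\label{pfrange}

(i) By Bernstein's inequality, $M^{s,\alpha}_{p,q}\subset M^{s_{2,q},\alpha}_{2,q}$. Let $f$ have norm one in the latter space. For $R\in\PP_\alpha$ we have $\|\widehat f\|_{L^{\qk}(R)}\lesssim\langle R\rangle^{s_\kappa}\|P_Rf\|_2$. A cube $Q\in\PP_1$ of side $N$ contains $O(N^{d(1-\alpha)})$ cubes $R$, and $d(1/\qk-1/q)=d/q'-1/\kappa$. So H\"older's inequality gives $\|\widehat f\|_{L^{\qk}(Q)}\lesssim1$ for all $Q\in\PP_1$.

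An arbitrary dyadic cube $Q$ either lies in a member of $\PP_1$, or is a union of members of $\PP_1$, with $O(1)$ of each side $N\le\ell(Q)$. In both cases $\|\widehat f\|_{L^r(Q)}\lesssim|Q|^{1/r-1/\qk}$ for $r<\qk$. Now Theorem \ref{morrey} applies. If $q<\infty$, Schwartz functions are dense, so scattering holds in the norm of $\M_{r_0}$.

\medskip
(ii) Fix a real Schwartz function $\phi$ with $\widehat\phi\in C_c^\infty(\R^d\setminus\{0\})$ and $E(\phi)<0$. A solution with Schwartz data stays in $\mathscr S$ as long as it exists in $H^\infty$. By the virial identity \cite{Gl}, the function $V(t)=\|xu(t)\|_2^2$ satisfies
\begin{equation}\label{vir}
V'=4\,{\rm Im}\int\bar u\,x\cdot\nabla u,\qquad V''=8\|\nabla u\|_2^2-\frac{4d\kappa\lambda}{\kappa+1}\|u\|_n^n\le8E(u).
\end{equation}
So the solution with datum $\phi$ blows up.

{\it Case 1.} $s<s_{p,q}$. By \eqref{sym}, the data
$$
f_N=N^{\alpha/\kappa}e^{\ii Nx_1}\phi(N^\alpha x),\qquad g_N=N^{1/\kappa}\phi(Nx)
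$$
also lead to blow-up. Only $O(1)$ of the $\Box^\alpha_kf_N$ are nonzero. Only $O(N^{d(1-\alpha)})$ of the $\Box_k^\alpha g_N$ are nonzero, and they satisfy $\|\Box^\alpha_kg_N\|_p\lesssim N^{d\alpha/p'}\|g_N\|_1$. Hence
$$
\|f_N\|_{M^{s,\alpha}_{p,q}}\lesssim N^{s-\alpha(d/p-1/\kappa)},\qquad\|g_N\|_{M^{s,\alpha}_{p,q}}\lesssim N^{s-\alpha(d/p-1/\kappa)-(1-\alpha)(d/q'-1/\kappa)} .
$$
One of the two exponents is negative, and we let $N\to\infty$.

{\it Case 2.} $p>2$. We use a quadratic phase, as in \cite{CW92}. For large $\beta$, the problem
$$
\ii v_\tau+\Delta v+\lambda(1-\beta\tau)^{d\kappa-2}|v|^{2\kappa}v=0,\qquad v(0)=\phi,
$$
has a solution in $C([0,1/\beta],\mathscr S)$, since the coefficient is bounded by $|\lambda|$ there. Then
$$
u(t,x)=(1+\beta t)^{-d/2}\exp\Big(\frac{\ii\beta|x|^2}{4(1+\beta t)}\Big)\,v\Big(\frac t{1+\beta t},\frac x{1+\beta t}\Big)
$$
solves \eqref{NLS} for all $t\ge0$. For $k$ large,
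$$
\|\overline{u(t)}\|_{M^{s,\alpha}_{p,q}}\lesssim\|u(t)\|_{W^{k,p}}\lesssim(1+\beta t)^{-d(1/2-1/p)}\to0\qquad(t\to\infty).
$$
On the other hand, \eqref{vir} gives $V(t)\le(1+\beta t)^2V(0)+4E(\phi)t^2$. So $u$ cannot be continued backward to $t=-1/\beta$. For large $t_0$, the solution $\overline{u(t_0-t)}$ has small data and blows up forward in time. \epf

\section{Ill Posedness}\label{ill}

\subsection{Proof of Theorem \ref{wp}(ii)}

We use the small dispersion method of Christ, Colliander and Tao \cite{CCT}. Let $\phi\ne0$ be real with $\widehat\phi\in C_c^\infty$, and let $v_\epsilon$ solve
$$
\ii v_\tau+\epsilon^2\Delta v+\lambda|v|^{2\kappa}v=0,\qquad v(0)=\phi .
$$
By \cite[Lemma 2.1]{CCT}, for fixed $\tau$ the solution exists on $[0,\tau]$ when $\epsilon$ is small. Moreover, $v_\epsilon(\tau)\to v_0(\tau)=\phi\,e^{\ii\lambda\tau\phi^{2\kappa}}$ as $\epsilon\to0$, in every polynomially weighted Sobolev space. The real analytic function $\partial_1^2(\phi^{2\kappa})$ is nonzero almost everywhere. Approximate the amplitude $\phi$ in $L^1$ by test functions supported where it is nonzero. Van der Corput's lemma then shows that
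$$
\omega(\tau):=\|\widehat{v_0(\tau)}\|_\infty\to0\qquad(\tau\to\infty).
$$

Since $s<s_{2,q}$, there is $\beta\in[\alpha,1)$ with $s<s_\kappa+(\beta-\alpha)(d/q'-1/\kappa)$. Given $\delta>0$, put
$$
L=N^\beta,\qquad A=\delta N^{-s}L^{d/2}(N^\alpha/L)^{d(1/q-1/2)},\qquad\epsilon=LA^{-\kappa}.
$$
The choice of $\beta$ means that $\epsilon\to0$ as $N\to\infty$. The function
$$
u(t,x)=Ae^{\ii(Nx_1-N^2t)}v_\epsilon\big(A^{2\kappa}t,L(x-2Nt{\bf e}_1)\big)
$$
solves \eqref{NLS}. The spectrum of $u(0)$ meets $O((L/N^\alpha)^d)$ cubes of $\PP_\alpha$, so $\|u(0)\|_{M^{s,\alpha}_{2,q}}\lesssim\delta$.

Let $t=\tau A^{-2\kappa}=\tau\epsilon^2/L^2$. Put $y_R=A^{-1}L^{d/2}\|P_Ru(t)\|_2$ for the cubes $R$ that meet $B(N{\bf e}_1,N/2)$. For large $N$ we have $\|y\|_{\ell^2}\gtrsim1$ and $\|y\|_{\ell^\infty}\lesssim\omega(\tau)(N^\alpha/L)^{d/2}$. Since $\|y\|_{\ell^q}\ge\|y\|_{\ell^2}^{2/q}\|y\|_{\ell^\infty}^{1-2/q}$, it follows that
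$$
\|u(t)\|_{M^{s,\alpha}_{2,q}}\gtrsim\delta\,\omega(\tau)^{1-2/q}.
$$
It remains to choose $\delta$ small, then $\tau$ large, and then $N$ large. \epf

\subsection{Proof of Theorem \ref{wp}(iii)}

Let $q=\qk$ and $M=M^{s_\kappa,\alpha}_{2,q}$. Then $\|f\|_M\sim\|\sum_{R\in\PP_\alpha}(\widehat f)_{R,2}\chi_R\|_q$. The idea is to let two high frequency waves carry a thin shell from low frequencies, where $\PP_\alpha$ resolves it, to frequencies where the cubes are much thicker than the shell. For large $N$ put
$$
\ell=N^\alpha,\qquad D=(N\ell)^{1/2},\qquad h=D^\alpha,\qquad K=N^{1-\alpha}h,\qquad\mu=Nh=K\ell,
$$
so that $h\ll\ell\ll D\ll K\ll N$. Let $\varphi(\xi)=|\xi-N{\bf e}_1|^2-N^2$, and define
\begin{gather*}
E_1=B(N{\bf e}_1+K{\bf e}_2,C_1\ell),\qquad E_2=B(N{\bf e}_1,\ell),\\
E_3=\dots=E_m=\{|\xi|\le D,\ |\xi_2|\le h,\ |\varphi(\xi)|\le\mu\},\\
E=\{|\xi-K{\bf e}_2|\le C_2D,\ |\varphi(\xi)-K^2|\le C_2\mu\},
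\end{gather*}
with constants $1\ll C_1\ll C_2$. Both $E_3$ and its $O(h)$-neighborhood have measure $\sim h^2D^{d-2}$, and the cubes that meet $E_3$ have side $\lesssim h$. So the function $f\in H^\infty$ given by $\widehat f=\sum_{j=1}^3|E_j|^{-1/q}\chi_{E_j}$ satisfies $\|f\|_M\lesssim1$. The set $E$ has density $\lesssim h/K^\alpha$ in each cube of $\PP_\alpha$. By H\"older's inequality,
\begin{equation}\label{test}
\int_E|\widehat g|\lesssim\Gamma\|g\|_M,\qquad\Gamma=(h/K^\alpha)^{1/2}D^{1/\kappa}.
\end{equation}

{\bf Step 1.} (Resonances.) For $\xi^j\in E_j$ put $\epsilon_j=(-1)^{j+1}$, $\xi=\sum\epsilon_j\xi^j$ and $\Omega=|\xi|^2-\sum\epsilon_j|\xi^j|^2$. Then
$$
\Omega=\varphi(\xi)-\sum\epsilon_j\varphi(\xi^j)=\varphi(\xi)-K^2+O(\mu).
$$
So $|\Omega|\le\mu$ implies $\xi\in E$.

Suppose that $\xi^1\in B(N{\bf e}_1+K{\bf e}_2,\ell)$. On $E_3$ the first coordinate is $O(\ell)$. Hence $\xi=K{\bf e}_2+\zeta$ with $|\zeta|\lesssim D$ and $|\zeta_1|+|\zeta_2|\lesssim\ell$. It follows that $|\Omega|\lesssim N\ell$, with a constant independent of $C_1$. The derivative of $\Omega$ in the first coordinate of $\xi^1$ is $-2N(1+o(1))$. So if $C_1$ is large, we have $|\Omega|\le\mu$ when this coordinate lies in a suitable interval of length $\sim h$, with $\xi^1$ still in $E_1$. Thus $|\Omega|\le\mu$ on a fraction $\gtrsim h/\ell$ of $E_1\times\dots\times E_m$.

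{\bf Step 2.} (A large Taylor coefficient.) For small real $z$, let $u_z$ be the solution with datum $zf$. It is global and smooth by Theorem \ref{morrey}, since $\|\widehat f\|_q\lesssim1$. Iterating Proposition \ref{main} with $r=q$, we obtain an expansion $u_z=\sum_kz^ku^{[k]}$ with $\sup_t\|\widehat{u^{[k]}(t)}\|_q\le C^k$. Here
$$
u^{[m]}=\ii\lambda\A\N(S(t)f,\dots,S(t)f).
$$
Choose an even $\psi\in C_c^\infty((-1,1))$ with $\widehat\psi\ge0$ on $\R$ and $\widehat\psi\ge1$ on $[-1,1]$. Put
$$
\Phi(z)=\int_\R\mu\psi'(\mu t)\int_E\F\big(S(-t)u_z(t)\big)\,d\xi\,dt=\sum_kb_kz^k .
$$
By H\"older's inequality, $|b_k|\le C^kN\Gamma$. After an integration by parts, $b_m$ is a nonzero constant times the integral of the nonnegative function $\mu^{-1}\widehat\psi(\Omega/\mu)\chi_E(\xi)\prod\widehat f(\xi^j)$. By Step 1,
$$
|b_m|\gtrsim\frac h{\mu\ell}\prod_{j=1}^m|E_j|^{1/(d\kappa)}\sim D^{-2}\ell^{2/\kappa}(h^2D^{d-2})^{(2\kappa-1)/(d\kappa)} .
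$$
Consequently
\begin{equation}\label{bm}
\frac{|b_m|}\Gamma\gtrsim\Big(\frac KD\Big)^{\alpha/2}\Big(\frac\ell D\Big)^{2/\kappa}\Big(\frac hD\Big)^{4/d}\ge N^\sigma,\qquad\sigma=(1-\alpha)\Big(\frac{\alpha(1-\alpha)}4-\frac1\kappa-\frac4d\Big)>0 .
\end{equation}

{\bf Step 3.} Suppose that norm inflation does not occur. By conjugation it does not occur for negative times either. Since $1/\mu\to0$, \eqref{test} gives $|\Phi(z)|\lesssim\Gamma$ on an interval $[-z_0,z_0]$ independent of $N$. We may assume that $Cz_0\le1/2$. Then the Taylor polynomial of $\Phi$ of degree $\lceil\log_2N\rceil$ is also $O(\Gamma)$ on this interval. Markov's inequality for polynomials, applied $m$ times, gives $|b_m|\lesssim(\log N)^{2m}\Gamma$. This contradicts \eqref{bm} for large $N$. \epf

\end{document}
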